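\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\spn}{\operatorname{span}}

\title{Fast projective equivalence testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides whether two sets of $n$ points in a real or complex projective space of fixed dimension are projectively equivalent. It uses $O(n\log^3 n)$ operations of a real RAM, whatever the coordinates and however degenerate the sets are. In the earlier methods known to us, the exponent of $n$ grows with the dimension. The algorithm has a two-step plan like that of $k$-TJADE, a method of independent component analysis. An approximate preliminary standardization selects a narrow band of pairs of points, and an exact second step works only inside the band. The standardization need not converge, but we show that its output is equivariant enough for this purpose. As a consequence, equivalence of real and complex linear codes is fixed-parameter tractable in the dimension, in the same model.
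\end{abstract}

\section{Projective equivalence of point sets}\label{sec:intro}

A \emph{point} in this paper is a one-dimensional subspace of $\C^d$, and a \emph{configuration} is a finite nonempty set of points. Configurations $P$ and $Q$ are \emph{equivalent} if $TP=Q$ for some linear isomorphism $T\colon\spn P\to\spn Q$. Deciding this amounts to recognizing a point pattern up to perspective, a hyperplane arrangement up to coordinates, or a linear code up to a monomial map. For unbounded $d$ the problem is at least as hard as graph isomorphism \cite{KS}, so we fix $d$. The standard method chooses $d+1$ points of $P$ in general position and tries all their images in $Q$, at a cost of $O(n^{d+2}\log n)$. Methods for the related projective symmetry groups of polyhedra are discussed in \cite{BDPRS}.

For smaller groups much more has been done. Congruence can be tested in $O(n\log n)$ time in three dimensions \cite{Atk,AMWW} and in four \cite{KR}. Algorithms for general dimension appear in \cite{Aku,BK}, and for rational input the exponent can be made independent of $d$ \cite{AR}. Affine equivalence reduces to congruence by whitening \cite{SW}, and integral affine maps are treated in \cite{Pao}. All of these methods start from a structure that the transformations preserve, such as a metric, a centroid or a lattice. Projective maps preserve none of them.

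The conjecture that congruence takes near-linear time in every fixed dimension, recorded in \cite{KR}, thus has a projective counterpart to which those methods do not apply. To our knowledge it has been open even whether the exponent of $n$ can be bounded independently of $d$. We show that the exponent is one: the problem can be solved in $O(n\log^3 n)$ time.

The plan shares the idea of a non-convergent first step with the $k$-TJADE estimator of Virta, Lietz\'en, Ilmonen and Nordhausen \cite{VLIN}, which builds on \cite{MNOT}. Their preliminary rotation fails to converge when eigenvalues are tied. They observe that its ambiguity is confined to blocks, because the product of an eigenvalue gap and the mass crossing that gap is small. A second step that uses only a band of index pairs then loses nothing. Both observations have analogues here, with Tyler's scatter matrix as the preliminary step and pairs of nearby points as the band.

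We use the real RAM, as is customary for exact matching \cite{KR}. Arithmetic, comparisons and real roots of polynomials of degree bounded in terms of $d$ have unit cost. Eigenproblems and semialgebraic optimization problems of bounded size then take constant time \cite{BPR}. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$ and are computable from it.

Section~\ref{sec:tyler} recalls Tyler's standardization. Section~\ref{sec:band} describes the algorithm and states the theorems. Section~\ref{sec:note} covers real points and codes, Section~\ref{sec:ex} contains examples, and Section~\ref{sec:disc} discusses limitations. The proofs are in Appendix~\ref{sec:proofs}.

\section{Tyler's standardization}\label{sec:tyler}

Let $P$ have $n$ points and let $k=\dim\spn P$. We write $p$ both for a point and for a fixed vector that spans it. A \emph{position} of $P$ is a linear isomorphism $g\colon\spn P\to\C^k$. Put
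\[
u_p=\frac{gp}{\|gp\|},\qquad G(g)=\frac1n\sum_{p\in P}u_pu_p^*-\frac1kI .
\]
The position is \emph{$\varepsilon$-isotropic} if $\|G(g)\|\le\varepsilon$. After coordinates on $\spn P$ are fixed, $G$ is the gradient of
\[
f(g)=\frac1n\sum_{p\in P}\log\|gp\|^2-\frac1k\log|\det g|^2 .
\]

The \emph{density} of a nonzero subspace $W\subset\spn P$ is $|P\cap W|/\dim W$. We call $P$ \emph{stable} if every proper nonzero subspace has density less than $n/k$. A stable configuration has a position with $G(g)=0$, and $(g^*g)^{-1}$ is then Tyler's scatter matrix \cite{Tyl}, also known through Forster's theorem \cite{For}. Stoll \cite{Sto} uses this covariant to choose small coordinates for projective point clusters.

This position would supply the missing invariant metric, but there are three obstacles. First, it solves equations whose degree grows with $n$, so only approximations are available. Second, two very accurate approximations can be arbitrarily far apart (Section~\ref{sec:ex}). Third, the known approximation algorithms either take time far from linear in $n$ \cite{DTK,DR} or depend on the conditioning of the input \cite{JLT}.

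Given a position, we use the distance between two points and the \emph{leakage} of a subset $A\subset P$,
\[
\delta(p,q)=\|u_p\wedge u_q\|=\frac{\|u_pu_p^*-u_qu_q^*\|_F}{\sqrt2},\qquad
c(A)=\Big(\sum_{p\in A,\ q\notin A}|u_p^*u_q|^2\Big)^{1/2}.
\]
The distance is Euclidean, in dimension $k^2$. The leakage can be computed in $O(n)$ time, since $c(A)^2$ is the trace of the product of $\sum_{p\in A}u_pu_p^*$ and $\sum_{q\notin A}u_qu_q^*$.

\section{Banded equivalence testing}\label{sec:band}

The algorithm treats all configurations that are to be compared together, so that they share the same thresholds.

\begin{definition}
A \emph{batch} is a finite list of configurations. A procedure on batches is \emph{equivariant} if every equivalence between two members, or from a member to itself, maps the output for the first onto the output for the second.
\end{definition}

Throughout, $N$ bounds the total number of points in a batch. We may assume that $N$ exceeds any given constant depending on $d$. The first theorem provides the preliminary step.

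\begin{theorem}\label{thm:pilot}
An $N^{-10}$-isotropic position of a stable configuration of $n\le N$ points can be computed in $O(n\log^2N+\log^3N)$ time.
\end{theorem}

The second step needs Jordan's theorem \cite[Theorem~36.13]{CR}: there is an explicit integer $J=J(d)$ such that every finite subgroup of $\mathrm{GL}_k(\C)$, $k\le d$, has an abelian normal subgroup of index at most $J$. Put
\[
J'=J\,(J!)^d,\qquad M=2dJ' .
\]
Lemma~\ref{lem:graph} in the appendix takes at least $M$ points carrying a connected graph of bounded degree, and replaces them by at most half as many points. We call this \emph{condensation}. It is exact and uses no metric.

\begin{definition}[Halving step]\label{def:halve}
Consider a batch whose members have at least $M$ points each. To a member $P$ with $n$ points, apply the first rule that fits.
\begin{enumerate}
\item[(H1)] If $n<2dM$, condense $P$ with its complete graph.
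\item[(H2)] If $P$ is not stable, let $P'$ be the union of the sets $P\cap W$, where $W$ runs over the inclusion-minimal subspaces of maximum density. If $P'\ne P$, output the smaller of $P'$ and $P\setminus P'$, taking $P'$ in a tie. Otherwise split $P$ into the sets $P\cap W$.
\item[(H3)] Compute a position by Theorem~\ref{thm:pilot}. If some nonempty proper subset $A$ has $c(A)<\tau$, split $P$ into the atoms of the Boolean algebra generated by all such subsets.
\item[(H4)] Let $r$ be the smallest distance from a point to its $(M-1)$th nearest neighbour. Join $p$ and $q$ when $\delta(p,q)<\theta r$. Condense each component with at least $M$ points, and output the union of the results.
\end{enumerate}
The parts of all split members form a new batch, which is treated in the same way. The output for a split member is the union of the outputs for its parts. The thresholds $\tau$ and $\theta$ are common to the current batch. They are placed in gaps between the computed values, as specified in the proof of Theorem~\ref{thm:halve}.
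\end{definition}

\begin{theorem}\label{thm:halve}
The halving step is equivariant. For each member $P$ it outputs a nonempty set of at most $|P|/2$ points of $\spn P$. On a batch of total size $N'\le N$ it takes $O(N'\log^3N)$ time.
\end{theorem}

The reason for equivariance is as follows. Compare two approximately isotropic positions through the singular values of the map between them. Wherever the singular values have a gap, almost no mass can cross it. So either there is no gap and the two positions give almost the same relative distances, or $P$ falls into almost orthogonal blocks that are the same in both positions. Rule (H4) serves the first case and rule (H3) the second. This comparison, Lemma~\ref{lem:compare}, is our analogue of \cite[Lemma~3]{VLIN}.

Repeated halving leaves a bounded number of distinguished points. From them we obtain a bounded number of systems of coordinate axes, and the remaining diagonal ambiguity is resolved by sorting. This gives the main result. In it, points may carry real labels, which equivalences must preserve.

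\begin{theorem}\label{thm:main}
Fix $d$. Labelled configurations in $\C^d$ with $N$ points in total can be sorted into equivalence classes deterministically in $O(N\log^3N)$ time. Within the same bound, the algorithm finds an equivalence from each configuration to a representative of its class. It also finds $O(1)$ self-equivalences of each configuration that generate all permutations induced by self-equivalences.
\end{theorem}

Equality of two sets of real numbers is a special case: add three labelled points that fix the projective line. It needs $\Omega(N\log N)$ steps in an algebraic computation tree \cite{BO}, so only logarithmic factors can remain to be saved in that model.

\section{A note on real points and linear codes}\label{sec:note}

Theorem~\ref{thm:main} also decides equivalence over the reals. Suppose $P$ and $Q$ are represented by real vectors and $T\in\mathrm{GL}_d(\C)$ maps $P$ onto $Q$. If $Tp=\lambda q$, then
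\[
(\operatorname{Re}T+s\operatorname{Im}T)\,p=(\operatorname{Re}\lambda+s\operatorname{Im}\lambda)\,q .
\]
The determinant of $\operatorname{Re}T+s\operatorname{Im}T$ is a polynomial in $s$ of degree at most $d$, and it is nonzero at $s=i$. One of $s=0,1,\dots,d$ therefore gives a real equivalence.

Two linear codes of length $n$ and dimension $d$ are equivalent if a permutation and a rescaling of the coordinates map one onto the other. This holds exactly when their generator matrices have equally many zero columns and the other columns define equivalent configurations, labelled by multiplicity. Hence equivalence of real or complex codes can be decided with $C(d)\,n\log^3n$ operations, for a computable function $C$. By duality the same holds for arrangements of $n$ hyperplanes.

\section{Examples}\label{sec:ex}

\subsection{A preliminary step that does not converge}
Let $P\subset\C^2$ consist of the points $(a\zeta,1)$ and $(1,a\zeta)$, where $\zeta$ runs over the $m$th roots of unity, $m\ge2$, and $a>0$ is tiny. The position $\operatorname{diag}(s,1)$ is $a$-isotropic for all $s\in[a^{1/2},a^{-1/2}]$. These positions disagree about which cluster contains the closest pairs. In each of them, however, the two clusters have leakage $O(ma^{1/2})$, so rule (H3) separates the clusters in the same way.

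\subsection{Unbounded aspect ratio}
For the points $(2^{2^j},1)$, $1\le j\le n$, the identity is at a distance exponential in $n$ from every nearly isotropic position. Steps of bounded length cannot cover this distance. The proof of Theorem~\ref{thm:pilot} therefore starts by solving a transportation problem, which in the standard basis amounts to taking a median.

\subsection{A large symmetry group}
The $n=m\binom d2$ points $e_i-\zeta e_j$, with $i<j$ and $\zeta^m=1$, have $m^{d-1}$ diagonal symmetries modulo scalars. Every nonempty equivariant list of projective frames thus has $\Omega(n^{d-1})$ entries. For this reason the algorithm lists only systems of axes, and represents diagonal symmetries by generators.

\section{Discussion}\label{sec:disc}

We have shown that projective equivalence in fixed dimension takes near-linear time, although the group preserves no metric and the natural covariant metric is available only approximately. The result is a worst-case statement about exact arithmetic. We do not bound the bit complexity, the constants are very large, and we have not run experiments.

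Three questions remain. We do not know whether $O(n\log n)$ time is possible. Our normal forms depend on the batch through the thresholds, and it would be useful to remove this dependence. Finally, the preliminary step has no counterpart over large finite fields, so code equivalence over those fields is not covered.

\appendix
\section{Proofs}\label{sec:proofs}

Five lemmas come first. Complex numbers, matrices and lists are ordered lexicographically, and a matrix modulo scalars is represented with its first nonzero entry equal to one. To \emph{prune} a set by a nonempty proper subset means to return the smaller of the subset and its complement, taking the subset in a tie. Pruning and graphs of close pairs are classical tools in congruence testing \cite{Atk,KR}.

\begin{lemma}\label{lem:net}
Let $P$ have $n$ points. In $O(n)$ time one can compute:
\begin{enumerate}
\item[(i)] a subset $R\subset P$ of size $O(1)$ that meets every set $\{p\in P:p^*Ap>0\}$, $A$ Hermitian, with at least $n/(2d)$ elements;
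\item[(ii)] all inclusion-minimal subspaces of maximum density.
\end{enumerate}
The subspaces in (ii) intersect pairwise trivially, and each contains at least $n/d$ points.
\end{lemma}

\begin{proof}
The sets in (i) are cut out by halfspaces on the vectors $pp^*$. For constant $\epsilon$, an $\epsilon$-net of constant size for halfspaces in fixed dimension can be computed deterministically in linear time \cite{CM}. Take $\epsilon=1/(3d)$.

Let $\beta\ge n/d$ be the maximum density, and let $W$ attain it. For every hyperplane $H$ of $W$, at least $\beta\dim W-\beta\dim H=\beta$ points lie in $W\setminus H$. This set has the form in (i): take $A=\ell\ell^*-\lambda\Pi$, where $\ell\in W$ is normal to $H$, $\Pi$ projects onto $W^\perp$, and $\lambda$ is large. Hence $R\cap W$ spans $W$, and it suffices to count the points in the $O(1)$ subspaces spanned by subsets of $R$.

If $W$ and $W'$ have density $\beta$, then
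\[
|P\cap(W+W')|+|P\cap W\cap W'|\ge\beta\big(\dim(W+W')+\dim(W\cap W')\big).
\]
So $W\cap W'$ is zero or has density $\beta$. For distinct minimal subspaces it must be zero.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $g,g'$ be $N^{-10}$-isotropic positions of a configuration of $n\le N$ points, with leakages $c,c'$. Put $\xi=N^{-3}$.
\begin{enumerate}
\item[(i)] For every subset $A$, $|c(A)-c'(A)|=O(n\xi)$.
\item[(ii)] Either $g'g^{-1}$ has condition number at most $e^{k\xi}$, or $c(A)=O(n\xi)$ for some nonempty proper subset $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying $g$ and $g'$ by unitary matrices, we have $g'=e^Hg$ with $H=\operatorname{diag}(h_1\ge\dots\ge h_k)$. Call $j$ a \emph{break} if $h_j-h_{j+1}>\xi$.

Fix a break $j$. Let $m_p$ and $m'_p$ be the squared norms of the first $j$ coordinates of $u_p$ and $u'_p$. Then $m_p(1-m_p')\le e^{-2\xi}m'_p(1-m_p)$, and so
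\[
m'_p-m_p\ge(1-e^{-2\xi})\,m_p'(1-m_p)\ge\xi\,m'_p(1-m_p)\ge0 .
\]
Isotropy gives $\sum_p(m'_p-m_p)\le2knN^{-10}\le2k\xi^3$. Hence $m'_p(1-m_p)\le2k\xi^2$ for every $p$. Distinguishing whether $m_p<1/2$, we get
\begin{equation}\label{eq:sides}
m_p\le m_p'\le4k\xi^2\qquad\text{or}\qquad1-m'_p\le1-m_p\le4k\xi^2 .
\end{equation}

The breaks divide the coordinates into blocks. By \eqref{eq:sides}, for each $p$ a single block carries all but $O(\xi^2)$ of the squared norm of both $u_p$ and $u_p'$. On a block, $e^H$ is a scalar times $I+O(\xi)$. Thus $u'_p=u_p+O(\xi)$, which gives (i).

If there is no break, the first alternative in (ii) holds. If $j$ is a break, let $A=\{p:m_p\ge1/2\}$. The mean of $m_p$ is $j/k+O(N^{-10})$, so $A$ is nonempty and proper by \eqref{eq:sides}. Also by \eqref{eq:sides}, $|u_p^*u_q|=O(\xi)$ for $p\in A$ and $q\notin A$.
\end{proof}

The next lemma is a projective version of the local criterion for regular point systems \cite{DDSG}.

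\begin{lemma}[Condensation]\label{lem:graph}
Let $C$ be a configuration of $n\ge M$ points with a connected graph of degree at most $\Delta$. In $O(n\log n)$ time, with a constant depending also on $\Delta$, one can compute a nonempty set of at most $n/2$ points of $\spn C$. The construction commutes with all equivalences that preserve the graph.
\end{lemma}

\begin{proof}
\emph{Reduction to rigid neighbourhoods.}
For a configuration $A$, let $\mathcal D(A)$ be the finest decomposition of $\spn A$ into a direct sum such that each point of $A$ lies in one summand. To find it, choose a basis from $A$, and join two basis vectors if some point has nonzero coordinates on both. The components of this \emph{coordinate graph} span the summands. Put
\[
\rho(A)=2\dim\spn A-|\mathcal D(A)|\in\{1,\dots,2d-1\}.
\]
Adding a point creates a summand, merges summands, or leaves $\mathcal D$ unchanged. Hence $A\subset A'$ implies $\rho(A)\le\rho(A')$, with equality only if $\mathcal D(A)=\mathcal D(A')$.

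Let $B_t(p)$ be the ball of radius $t$ in the graph. If the vector $(\rho(B_t(p)))_{0\le t\le2d}$ depends on $p$, prune by the set where it is least. Otherwise take the least $t$ with $\rho(B_t(p))=\rho(B_{t+1}(p))$. For adjacent $p,q$, both $B_t(p)$ and $B_t(q)$ lie in $B_{t+1}(p)$, so they have the same decomposition. By connectedness, $\mathcal D(B_t(p))$ does not depend on $p$.

Every point of $C$ lies in one of its at most $d$ summands. At least one summand $V$ has $|C\cap V|\ge2J'$. We halve $C\cap V$ for each such $V$ and return the union.

On $C\cap V$, join two points if their distance in the graph is at most $2t+1$. This graph is connected, since every ball $B_t(p)$ meets $V$, and its degree is bounded. The closed neighbourhood of $p\in C\cap V$ contains $B_t(p)\cap V$, so its decomposition is $\{V\}$. Put $k=\dim V$.

\emph{Frames.}
Consider an ordering of the closed neighbourhood of $p$ that starts with $p$. Take the first basis in this order, and the first spanning tree of its connected coordinate graph. For each edge of the tree, take the first point with nonzero coordinates at both ends, and scale the basis so that these two coordinates are equal. This defines an isomorphism $A\colon\C^k\to V$ up to a scalar, with \emph{base point} $Ae_1=p$.

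Let $S$ be the set of all these maps modulo scalars. Each point is the base point of at least one and at most $b=O(1)$ of them. Call $A'$ a neighbour of $A$ if their base points are equal or adjacent. This makes $S$ connected, and the elements $A^{-1}A'\in\mathrm{PGL}_k(\C)$ are invariants.

Start with the constant colouring of $S$. In each round, recolour $A$ by the rank of its old colour together with the sorted list of pairs $(A^{-1}A',\text{colour of }A')$ over its neighbours. If the base points of some colour class fail to cover $C\cap V$, prune by the base points of the first such class. Otherwise there are at most $b$ classes, so the partition stabilizes after at most $b$ rounds.

In the stable partition, let $A$ and $B$ have the same colour. Then $BA^{-1}$ maps each neighbour of $A$ to a neighbour of $B$ of the same colour. By induction along paths, it permutes $S$ and preserves colours. Let $S_0$ be the first colour class. For $A,B\in S_0$ we get $A^{-1}S_0=B^{-1}S_0$. This set $\Gamma$ is therefore an invariant. It is a finite group, because $(A^{-1}B)\Gamma=\Gamma$.

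\emph{A point with a small orbit.}
The preimage of $\Gamma$ in $\mathrm{SL}_k(\C)$ is finite, so it has an abelian normal subgroup $Z$ of index at most $J$. All $J!$th powers of its elements lie in $Z$. Hence the matrices $\gamma^{J!}$, $\gamma\in\Gamma$, commute. Find a common eigenvector $v$ by going through the sorted list $\Gamma$ and restricting each time to the eigenspace of the least eigenvalue. At the end choose $v$ from the remaining subspace by a fixed rule.

The point $v$ depends only on $\Gamma$, and it is fixed by $\{z^{J!}:z\in Z\}$. The group $Z$ is diagonalizable, so it has at most $k$ generators, and this subgroup has index at most $(J!)^k$ in it. Thus $|\Gamma v|\le J'$. Return $\{Av:A\in S_0\}$, which has at most $J'\le|C\cap V|/2$ points.

Each stage consists of $O(1)$ sorts of $O(n)$ objects of bounded size and $O(n)$ further operations.
\end{proof}

Let $\T$ be the unit circle. In the next two lemmas we order it by argument in $[0,2\pi)$, and we order $\T^m$ lexicographically. A two-dimensional relative of the following lemma is used in \cite{KR}.

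\begin{lemma}\label{lem:circle}
Let $m\le d$, let $Y\subset\T^m$ be a labelled set of $n\ge1$ elements, and let $\Lambda$ be its group of label-preserving translations. In $O(n\log n)$ time one can compute $m$ generators of $\Lambda$ and a $\Lambda$-orbit $B\subset Y$, such that the choice of $B$ commutes with translations.
\end{lemma}

\begin{proof}
For $y\in Y$ and $j\le m$, let $w_j(y)$ be the least quotient $y'/y$, $y'\in Y$, whose first coordinate different from $1$ is the $j$th. Put $w_j(y)=1$ if there is none. Once $Y$ is sorted, $w_j(y)$ is found by at most $m$ binary searches. The \emph{signature} of $y$ is its label together with $w_1(y),\dots,w_m(y)$.

Suppose that all signatures agree. Then each $w_j$ lies in $\Lambda$. Among the elements with given first $j-1$ coordinates, $w_j$ moves the $j$th coordinate to its next value in cyclic order. So the $w_j$ generate a group that is transitive on $Y$. It equals $\Lambda$, since translations act freely. Return $B=Y$.

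Otherwise let $Y'$ be the smallest signature class, with ties decided by the signatures. Then $|Y'|\le n/2$. Attach each $y\in Y$ to the $y'\in Y'$ that makes $y/y'$ least, again by $m$ binary searches. Label $y'$ by the sorted list of pairs $(y/y',\text{label of }y)$ attached to it.

The labelled set $Y'$ determines $Y$, and its construction commutes with translations. So it has the same group $\Lambda$. Replace the lists by their ranks and repeat with $Y'$. A round costs $O(n\log n)$, since the lists have total length $n$, and the sizes decrease geometrically.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $P$ be a labelled configuration of $n$ points spanning $\C^k$. In $O(n\log n)$ time one can compute an invertible diagonal matrix $D$ such that $DP$ depends only on the orbit of $P$ under diagonal matrices. One also obtains $O(1)$ generators for the permutations induced by diagonal self-equivalences.
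\end{lemma}

\begin{proof}
Join $i$ and $j$ if $p_ip_j\ne0$ for some $p\in P$, and take the first spanning forest of this graph. Rescale the coordinates so that, for each edge $i<j$ of the forest, the minimum of $|p_i/p_j|$ over such points is one. The support of each point lies within one tree, so diagonal matrices that are constant on each tree act trivially. A diagonal equivalence between two normalized configurations has constant modulus on each tree. It can therefore be taken in $\T^k$.

Scale each point so that its first nonzero coordinate is one. The points with support $I$ give a set $Y_I\subset\T^{|I|-1}$ of phase vectors. Label a phase vector by the rank of the sorted list of moduli and labels of the points that have it. Lemma~\ref{lem:circle} gives an orbit $B_I$ of the group $\Lambda_I$ of $Y_I$.

Put $B=\prod_IB_I$ and $\Lambda=\prod_I\Lambda_I$. These lie in a torus $\T^K$ with $K=O(1)$, and they are never listed. An element $t\in\T^k$ acts on $\T^K$ by translation by $\pi(t)=(t_i/t_{\min I})_{I,i}$. It is a self-equivalence exactly when $\pi(t)\in\Lambda$.

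Define a homomorphism $\sigma\colon\T^K\to\T^k$ as follows. It equals $1$ at the least vertex of each tree. For each edge $\{i,j\}$ of the forest, $\sigma(b)_i/\sigma(b)_j=b_{I,i}/b_{I,j}$, where $I$ is the first support containing both and $b_{I,\min I}=1$. Then $\pi\sigma\pi=\pi$. So the homomorphism $\varphi(b)=b/\pi\sigma(b)$ has kernel exactly $\pi(\T^k)$.

Choose $b\in B$ with $\varphi(b)$ least, and apply $\sigma(b)^{-1}$ to $P$. Two minimizers differ by some $\lambda\in\Lambda\cap\ker\varphi$. Since $\pi\sigma(\lambda)=\lambda$, the matrix $\sigma(\lambda)$ is a self-equivalence, and both minimizers give the same result. Replacing $P$ by $tP$ multiplies $B$ by $\pi(t)$, so it does not change the result either.

It remains to find $b$. Put $E=\prod_I|B_I|=n^{O(1)}$. The values of any one coordinate on $\Lambda_I$ form a group of roots of unity, which we read off from $B_I$ and sort. We thus know the coordinates of the generators of $\Lambda$, and of their images under $\varphi$, in the form $\exp(2\pi\mathrm{i}a/E)$ with integers $a$.

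Minimize the coordinates of $\varphi(b)$ one at a time. Maintain $O(1)$ generators, as exponent vectors modulo $E$, for the subgroup of $\Lambda$ that leaves the earlier coordinates of $\varphi(b)$ unchanged. For the current coordinate, adjoin the identity as a generator with $a=E$ and run Euclid's algorithm on the generators. This leaves one generator $w$ whose value $a$ divides $E$, while all the others have $a=0$. The current coordinates of $\varphi(bw^e)$, $0\le e<E/a$, are equally spaced in cyclic order, so binary search finds the least. Update $b$ and replace $w$ by $w^{E/a}$.

All this takes time polylogarithmic in $n$. The final generators generate $\Lambda\cap\ker\varphi$, and their images under $\sigma$ are the required self-equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pilot}]
For Hermitian $H$,
\begin{equation}\label{eq:geo}
f(e^{sH/2}g)-f(g)=\frac1n\sum_p\log\big(u_p^*e^{sH}u_p\big)-\frac sk\operatorname{tr}H .
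\end{equation}
The derivative at $s=0$ is $\operatorname{tr}(G(g)H)$. The second and third derivatives are averages of the second and third central moments of distributions on the spectrum of $H$. So, as a function $\phi(s)$, \eqref{eq:geo} satisfies
\begin{equation}\label{eq:third}
\phi''\ge0,\qquad|\phi'''|\le2\|H\|\phi'',
\end{equation}
and also $\phi''\le\|H\|^2$.

Let $H$ have eigenvalues $h_1\ge\dots\ge h_k$. Let $n_j$ count the points $u_p$ outside the span of the last $k-j$ eigenvectors. The slope of \eqref{eq:geo} at $+\infty$ is $\sum_{j<k}(h_j-h_{j+1})(n_j/n-j/k)$. By stability it is positive unless $H$ is scalar. By convexity and compactness of the set of directions, $f$ attains its minimum $f_*$ at some $g_*$, and $G(g_*)=0$.

Taking $H=-G(g)$ and $s=1$ in \eqref{eq:geo} gives
\begin{equation}\label{eq:grad}
\|G(g)\|_F^2\le2\big(f(g)-f_*\big).
\end{equation}
Define $L$ by $e^L=N^{21}$. By \eqref{eq:grad}, it suffices to find $g$ with $f(g)\le f_*+O(e^{-L})$. We run the following computation for each of the $O(1)$ bases contained in the set $R$ of Lemma~\ref{lem:net}, and keep the output with the least $\|G\|_F$.

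\emph{Step 1: a good basis exists.}
In the position $g_*$, every unit vector $\ell$ has $\sum_p|\ell^*u_p|^2=n/k$. So at least $n/(2k)$ points have $|\ell^*u_p|^2>1/(2k)$, and one of them lies in $R$. We can therefore choose $r_1,\dots,r_k\in R$ such that each $u_{r_i}$ is at distance at least $(2k)^{-1/2}$ from the span of the previous ones. The matrix $U$ with these columns has $\|U\|,\|U^{-1}\|=O(1)$. We analyse the run with this basis.

\emph{Step 2: the starting position.}
Write $p=\sum_ip_ir_i$. Maximize $\sum z_{pi}\log|p_i|$ over $z_{pi}\ge0$, with $z_{pi}=0$ when $p_i=0$, subject to
\[
\sum_iz_{pi}=1,\qquad\sum_pz_{pi}=n/k .
\]
Stability gives Hall's condition, so this transportation problem is feasible. By duality there are an optimal $z$ and numbers $y_i>0$ such that $z_{pi}>0$ implies $y_i|p_i|=\max_jy_j|p_j|$.

They can be found in $O(n\log n)$ time by successive shortest paths; compare \cite{TN}. Insert $k$ copies of each point one at a time, giving each index capacity $n$. For each pair $(i,j)$, keep a heap of the ratios $|p_j/p_i|$ of the copies assigned to $i$. An insertion then needs one shortest-path computation on $k$ nodes and $O(1)$ heap operations. The $y_i$ are the final node potentials. Costs are multiplied instead of added, so no logarithm is evaluated. Put $g_0p=(y_ip_i)_i$.

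\emph{Step 3: a near-minimizer is close to $g_0$.}
We have $g_*g_0^{-1}=Ue^h$ for a real diagonal matrix $h$. Reorder the basis so that $h_1\ge\dots\ge h_k$, and multiply $g_*$ by a unitary matrix so that $U$ is upper triangular. Define
\[
h'_k=0,\qquad h'_i-h'_{i+1}=\min(h_i-h_{i+1},L),\qquad s_i=h_i-h_i' .
\]
Then $s_1\ge\dots\ge s_k$. Put $D=\operatorname{diag}(e^{-s_i})$ and $g'=Dg_*$. Conjugation by $D$ does not increase the modulus of any entry of an upper triangular matrix. Since $g'g_0^{-1}=(DUD^{-1})e^{h'}$, we get
\begin{equation}\label{eq:near}
\|g'g_0^{-1}\|=O(e^{kL}),\qquad\|g_0g'^{-1}\|=O(1).
\end{equation}

Suppose $z_{pi}>0$. Scale $p$ so that $x=g_0p$ has $|x_i|=\max_j|x_j|=1$. Then $\|g_*p\|=\Omega(e^{h_i})$. Let $b$ be the last index with $s_b=s_i$. Write $x=x'+x''$, where $x'$ is supported on the first $b$ coordinates and $x''$ on the rest. If $b<k$, then $h_{b+1}\le h_i-L$ and $h'_{b+1}\le h_i-s_i-L$. In all cases,
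\[
\|Ue^hx''\|=O(e^{h_i-L}),\qquad\|DUe^hx''\|=O(e^{h_i-s_i-L}).
\]
The vector $Ue^hx'$ is supported on the first $b$ coordinates, where the entries of $D$ are at most $e^{-s_i}$.Combining these facts gives $\|g'p\|\le e^{-s_i}\|g_*p\|(1+O(e^{-L}))$. Take logarithms and average with the weights $z_{pi}/n$. The terms in $s_i$ cancel against the determinant of $D$, which leaves
\begin{equation}\label{eq:value}
f(g')\le f_*+O(e^{-L}).
\end{equation}

\emph{Step 4: Newton's method.}
This step adapts the regularized trust-region method of \cite{BFGOWW}. Change coordinates so that $g_0=I$, and put
\[
F(g)=f(g)-f(I)+e^{-(2k+1)L}\big(\|g\|_F^2+\|g^{-1}\|_F^2\big).
\]
Along $e^{sH/2}g$, the penalty is a positive combination of the functions $e^{\pm s\lambda}$, where $\lambda$ runs over the eigenvalues of $H$. So $\phi(s)=F(e^{sH/2}g)$ also satisfies \eqref{eq:third}.

By \eqref{eq:near} and \eqref{eq:value}, $f(I)-f_*=O(L)$ and $F(g')\le f_*-f(I)+O(e^{-L})$. On the set $\{F\le1\}$, which contains $I$, the penalty is therefore $O(L)$. Hence $\log\|g\|$ and $\log\|g^{-1}\|$ are $O(L)$ there. For $g$ in this set, polar decomposition writes $g'$ as a unitary matrix times $e^{H'/2}g$. Here $\|H'\|_F\le R_0$ for a fixed $R_0=O(L)$, $R_0\ge1$.

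At the current $g$, let $\alpha(H)=\phi'(0)$ and $\beta(H)=\phi''(0)$. These linear and quadratic forms are computed in $O(n)$ time. For $\|H\|_F\le1/2$, \eqref{eq:third} gives
\[
\alpha(H)+\tfrac16\beta(H)\le F(e^{H/2}g)-F(g)\le\alpha(H)+\tfrac32\beta(H).
\]
Take the step $g\mapsto e^{H/2}g$ that minimizes the right-hand side over this ball. It does not increase $F$.

The right-hand side at $H/9$ is one ninth of the left-hand side at $H$. Apply this with $H=H'/(2R_0)$ and use convexity. The step changes $F$ by at most $(F(g')-F(g))/(18R_0)$. The initial excess over $F(g')$ is $O(L)$. After $O(L^2)$ steps we thus have $F(g)\le F(g')+e^{-L}$, and hence $f(g)\le f_*+O(e^{-L})$.

Finally, replace each exponential by $O(L)$ terms of its series, with error $O(e^{-3L})$. This changes $F$ by $O(Le^{-3L})$ per step, which keeps the iterates in $\{F\le1\}$ and preserves the conclusion. Each step costs $O(n+L)$.
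\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halve}]
Rules (H1) and (H2) involve no approximation and are equivariant. A split in (H2) has at least two parts, each with at least $n/d$ points, by Lemma~\ref{lem:net}.

\emph{Rule (H3).}
Choose $r_1,\dots,r_k\in P$ greedily, with $u_{r_i}$ farthest from the span of the previous vectors. By isotropy these distances are at least $(2k)^{-1/2}$. So there is a constant $\tau_0=\tau_0(d)$, with $0<\tau_0\le1/(4\sqrt d)$, such that
\[
\max_i|u_p^*u_{r_i}|>2\tau_0\qquad\text{for all }p .
\]
Let $i(p)$ attain this maximum. If $c(A)\le2\tau_0$, then $p$ and $r_{i(p)}$ lie on the same side of $A$. Hence $A$ is one of the at most $2^k$ unions of fibres of $i(\cdot)$.

Compute the leakages of these candidates for all members that reach (H3). There are $O(N)$ values. By sorting them, choose $\tau\in[\tau_0,2\tau_0]$ at distance $\Omega(1/N)$ from all of them.

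Let $T$ be an equivalence from a member $P$ to a member $Q$, with computed positions $g_P$ and $g_Q$. Then $g_P$ and $g_QT$ are both $N^{-10}$-isotropic positions of $P$. By Lemma~\ref{lem:compare}(i), the leakages of $A$ and $TA$ differ by $O(N^{-2})$. So one is below $\tau$ exactly when the other is, and (H3) is equivariant.

If $p$ lies in an atom $B$ and $q$ does not, then $|u_p^*u_q|<\tau$. Hence
\[
n\big(1/k-N^{-10}\big)\le\sum_q|u_p^*u_q|^2\le|B|+n\tau^2 ,
\]
which gives $|B|\ge n/(2d)$.

\emph{Rule (H4).}
A ball of radius $r/3$ contains fewer than $M$ points, by the definition of $r$. By covering, each point has $O(1)$ points within distance $4r$. For any constant $b$, the $b$ nearest neighbours of all points of a set in fixed Euclidean dimension can be found deterministically in $O(n\log n)$ time \cite{CK}. This yields $r$ and all ratios $\delta(p,q)/r\le4$. Choose $\theta\in[2,3]$ at distance $\Omega(1/N)$ from all these ratios in the batch. Each graph then has bounded degree and a component with at least $M$ points.

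Let $T$ be as above. No nonempty proper subset of $P$ has leakage below $\tau$. By Lemma~\ref{lem:compare}(ii), $g_QTg_P^{-1}$ has condition number $1+O(N^{-3})$. It therefore changes every distance $\delta(p,q)$, and also $r$, by a factor $1+O(N^{-3})$. So $T$ maps the graph of $P$ exactly onto the graph of $Q$. Lemma~\ref{lem:graph} now shows that (H4) is equivariant.

\emph{Size and cost.}
Splits occur only when $n\ge2dM$. Each part has between $n/(2d)\ge M$ and $(1-1/(2d))n$ points. There are thus $O(\log N)$ levels, and $O(N')$ members over all levels together. An equivalence of split members induces equivalences of their parts, so equivariance follows by induction over the levels.

Each unsplit member returns a nonempty set of at most half its size, and unions preserve this bound. By Theorem~\ref{thm:pilot}, each level costs $O(N'\log^2N)$, plus $O(\log^3N)$ for each of its members. The total is $O(N'\log^3N)$.
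\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first ignore the labels and build three equivariant procedures. Each returns a nonempty set of $O(1)$ objects for every member $P$. Write $V=\spn P$. Recursive calls made at the same stage for different members are collected into one batch, with repeated points merged. An equivalence of members induces equivalences of the derived members, so equivariance is inherited. All batches have size $O(N)$, and we enlarge $N$ by a constant factor to cover them.

\emph{Points.}
Apply the halving step repeatedly to the members that still have at least $M$ points. Their total size halves each time, so the cost is $O(N\log^3N)$. Each member ends with fewer than $M$ points of $V$.

\emph{Hyperplanes.}
If $\dim V=1$, return the zero subspace. Otherwise, for each point $v$ just found, project $P\setminus\{v\}$ to $V/v$. The image spans $V/v$. Compute its hyperplanes recursively and return their preimages in $V$.

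\emph{Axes.}
For each hyperplane $H=\ker\ell$ just found, put
\[
a=\sum_{p\in P,\ p\notin H}\frac p{\ell(p)} .
\]
The sum is nonempty and $\ell(a)$ is its number of terms. Hence $V=\C a\oplus H$, and the line $\C a$ depends only on $P$ and $H$. If $H\ne0$, project $P$ to $H$ along $a$ and discard zero vectors. The image spans $H$. Recursively obtain ordered decompositions of $H$ into lines, and put $\C a$ in front of each.

This makes $O(1)$ calls to the first procedure. It gives every member a nonempty equivariant set of $O(1)$ systems of axes.

Now restore the labels. For each system of axes, write $P$ in a basis along the axes and apply Lemma~\ref{lem:diag}. The resulting sorted list of labelled points does not depend on how that basis was scaled. Let the \emph{form} of $P$ be the least of these lists. Equivalent members have corresponding systems of axes, and hence equal forms. Conversely, equal forms exhibit an equivalence. Sorting the forms gives the classes in $O(N\log N)$ time.

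Finally, fix a system of axes that gives the form of $P$. A self-equivalence maps it to another such system. It therefore differs by a diagonal self-equivalence from the transition map between the two normalizations. These $O(1)$ transition maps, together with the generators from Lemma~\ref{lem:diag}, generate all induced permutations.
\end{proof}

\end{document}
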